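\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\LL{{\mathbb L}}
\def\ev{\mathrm{w}}
\def\even{\mathrm{even}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Size of the Spheres in a Rational Evaluation Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

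\begin{abstract}
F\'elix and Lupton showed that an evaluation map $\ev\colon E\to X$ into a nilpotent finite complex factors rationally, by a retraction and a homotopy monomorphism, through a product of odd-dimensional spheres. We prove this factorization for every nilpotent space, with Eilenberg--Mac Lane spaces in place of spheres. For finite $X$ we then bound the dimension $q$ of each sphere by the top degree $n$ of $H^*(X;\Q)$. The $2N$-conjecture on Gottlieb groups predicts the optimal bound $q\le 2n-1$. We prove it for all $X$ when $E$ has a classifying space that is rationally an $H$-space. We prove it for all $E$ when $X$ is simply connected and is coformal, or compact K\"ahler, or formal with evenly graded cohomology. For every simply connected formal $X$ we obtain $q\le 3n-3$. The conjecture remains open in general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

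Let $X$ be a based space. The identity component $\map(X,X;1)$ of its space of self-maps acts on $X$, and the orbit of the base point is the evaluation map $\omega\colon\map(X,X;1)\to X$. The image of $\omega$ in homotopy is the Gottlieb group $G_*(X)$. Orbit maps of group actions and connecting maps of fibrations arise in the same way. F\'elix and Lupton \cite{FL} treat them together by means of the following notion.

\begin{definition}
Let $E$ be a connected $H$-space with strict identity, acting on $X$ so that $1\cdot x=x$ and $(ee')\cdot x=e\cdot(e'\cdot x)$. The map $\ev\colon E\to X$ given by $\ev(e)=e\cdot *$ is called an \emph{evaluation map}.
\end{definition}

Suppose that $X$ is nilpotent. Write $G^\ev_*\subseteq\pi_*(X_\Q)$ for the image of $(\ev_\Q)_\#$, and put $S_\ev=\prod_i K(G^\ev_i,i)$. A \emph{total Gottlieb element} is a composite $\Gamma_\ev=\ev_\Q\circ\widetilde\Gamma_\ev$, with $\widetilde\Gamma_\ev\colon S_\ev\to E_\Q$, that carries $\pi_*(S_\ev)$ isomorphically onto $G^\ev_*$. The main theorem of \cite{FL} (Theorems 1.3, 1.6 and 1.8 there) says that if $X$ is a finite complex, then $\ev_\Q$ is a retraction onto $S_\ev$ followed by $\Gamma_\ev$, and $\Gamma_\ev$ is a homotopy monomorphism in the nilpotent category. We begin by removing the finiteness hypothesis.

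\begin{theorem}\label{thm:factor}
Let $\ev\colon E\to X$ be an evaluation map, with $X$ any nilpotent space. Total Gottlieb elements exist. For any choice of $\widetilde\Gamma_\ev$ there is a map $r\colon E_\Q\to S_\ev$ with $r\circ\widetilde\Gamma_\ev\simeq1$ and $\ev_\Q\simeq\Gamma_\ev\circ r$. Moreover, $(\Gamma_\ev)_*\colon[Z,S_\ev]\to[Z,X_\Q]$ is injective for every connected CW complex $Z$.
\end{theorem}

\begin{corollary}\label{cor:cyclic}
The classes in $[Z,X_\Q]$ that lift through $\ev_\Q$ are in bijection with $\prod_iH^i(Z;G^\ev_i)$. In particular, $\ev_\Q$ is null-homotopic if and only if $G^\ev_*=0$.
\end{corollary}

Finiteness of $X$ matters only for the size of $S_\ev$, which is our main subject. \emph{For the rest of this introduction, $X$ is a nilpotent finite complex and $n$ is the largest integer with $H^n(X;\Q)\ne0$.} The mapping theorem of F\'elix and Halperin \cite{FH} then shows that $S_\ev$ is a product of odd-dimensional rational spheres, at most $\mathrm{cat}_0(X)$ in number \cite[Prop.~2.2]{FL}. It gives no information on their dimensions. Since $G^\ev_*\subseteq G_*(X_\Q)$, the expected answer is contained in the following open problem, known as the $2N$-conjecture.

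\begin{conjecture}[{\cite[p.~518]{FHT}}]\label{conj}
If $X$ is simply connected and $G_q(X_\Q)\neq0$, then $q\le 2n-1$.
\end{conjecture}

For elliptic spaces this follows from work of Friedlander and Halperin \cite{FrH}. Lupton and Smith \cite[Th.~3]{LS} proved it when the Gottlieb element is dual to a generator of the Sullivan model whose differential is a monomial. We know of no earlier bound on $q$ in terms of $n$ that holds for all formal spaces, or for all coformal spaces. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\ev\colon E\to X$ be an evaluation map and let $S^q_\Q$ be a factor of $S_\ev$. Then $q\le 2n-1$ in each of these cases:
\begin{enumerate}
\item $E$ is a topological monoid and $BE$ is an $H_0$-space;
\item $X$ is simply connected and coformal;
\item $X$ is simply connected and formal, with $H^{\mathrm{odd}}(X;\Q)=0$;
\item $X$ is a simply connected, compact K\"ahler manifold.
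\end{enumerate}
For every simply connected formal space $X$ we have $q\le 3n-3$.
\end{theorem}

Taking $\ev=\omega$ proves Conjecture~\ref{conj} for the spaces in (2), (3) and (4). Case (1) places no further condition on $X$, and includes the connecting map of every fibration over a simply connected $H_0$-space. The orbit map $SO(n+1)\to S^n$, with $n$ even, attains the bound in (1)--(3). For $n=2$ it does so in (4) as well.

Two different arguments are involved. Cases (1) and (2) come from the next result, which is best possible for each value of $m$.

\begin{theorem}\label{thm:EM}
Let $m\ge2$ and let $p$ be the least prime dividing $m$. Suppose there is a fibration $X_\Q\to T\to K(\Q,2m)$ whose connecting homomorphism $\Q\to\pi_{2m-1}(X_\Q)$ is non-zero. Then
$$n\ \ge\ 2m\Big(1-\frac1p\Big).$$
\end{theorem}

The remaining cases come from an arithmetic restriction on the Poincar\'e polynomial $P_X(t)=\sum_i\dim H^i(X;\Q)\,t^i$.

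\begin{theorem}\label{thm:cyclotomic}
Let $X$ be simply connected and formal. If $G_q(X_\Q)\ne0$, then $P_X(-t)$ is divisible by the cyclotomic polynomial $\Phi_\ell(t)$ for some $\ell\ge q$.
\end{theorem}

Together with Corollary~\ref{cor:cyclic}, this gives a test that uses only Betti numbers.

\begin{corollary}
Let $X$ be simply connected and formal. If no root of unity is a zero of $P_X$, then every evaluation map $E\to X$ is rationally null-homotopic.
\end{corollary}

The paper has four further sections. Section~\ref{sec:factor} contains the factorization. Section~\ref{sec:EM} proves Theorem~\ref{thm:EM}, by adapting Mathew's construction of residue fields for rational $E_\infty$-rings \cite{Ma}. Section~\ref{sec:weights} proves Theorem~\ref{thm:cyclotomic}, by a twisted form of the trace argument that Stallings \cite{St} gave for Gottlieb's theorem on the centre of a fundamental group. Section~\ref{sec:problems} records what is left unproved.

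We end with our conventions. Spaces are compactly generated, well pointed and of CW homotopy type. If necessary, we replace a mapping space by the realization of its singular complex. Maps and homotopies are based. An $H_0$-space is a nilpotent space whose rationalization is an $H$-space. We follow \cite{HMR} for rationalization and \cite{FHT} for Sullivan and Quillen models. DG algebras are graded commutative in Section~\ref{sec:EM}, and all tensor products and commutators carry Koszul signs.

\section{Factorization Without Finiteness}\label{sec:factor}

For a positively graded rational vector space $C$, write $K(C)=\prod_iK(C_i,i)$. A connected rational $H$-space $Y$ has an injective Hurewicz homomorphism. A left inverse for it defines an equivalence $Y\simeq K(\pi_*(Y))$, with no assumption of finite type. Hence every graded subspace $C\subseteq\pi_*(Y)$ is realized by a map $K(C)\to Y$.

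The construction of $r$ below is that of \cite[Th.~2.4]{FL}, applied to the homotopy fibre of $\ev$. The monomorphism property is proved by dividing in $E$, and needs no minimal models.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $N$ be the base point component of the homotopy fibre of $\ev$. Its points are pairs $(e,\gamma)$, with $\gamma$ a path from $e\cdot*$ to $*$. The formula
$$(e,\gamma)(e',\gamma')=(ee',\ e\cdot\gamma'\text{ followed by }\gamma)$$
makes $N$ an $H$-space, and the projection $\iota\colon N\to E$ is multiplicative. The paths $e\cdot\gamma'$ provide a homotopy
\begin{equation}\label{eq:invariance}
\ev\big(e\,\iota(\nu)\big)\simeq\ev(e)\qquad\text{of maps } E\times N\to X.
\end{equation}
Rationalize everything and drop the subscript $\Q$. Then $N$ is still the base point component of the homotopy fibre of $\ev$, and the identities above hold up to homotopy. Realizing a complement of $\ker\ev_\#$ in $\pi_*(E)$ gives a total Gottlieb element. Fix any one, with lift $\widetilde\Gamma_\ev$.

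Write $\pi_*(N)=C'\oplus C''$ with $C''=\ker\iota_\#$, and realize $C'$ by $\phi\colon K(C')\to N$. The space $C''$ is the image of the homotopy groups of the identity component of $\Omega X$. So we may realize it by a map $\psi\colon K(C'')\to N$ that factors through $\Omega X$, and then $\iota\psi\simeq*$. The maps
$$\phi\cdot\psi\colon K(C')\times K(C'')\to N,\qquad
\Theta=\widetilde\Gamma_\ev\cdot\iota\phi\colon S_\ev\times K(C')\to E$$
induce isomorphisms of homotopy groups, and so are homotopy equivalences. Put $r=\mathrm{pr}_1\circ\Theta^{-1}$. Then $r\widetilde\Gamma_\ev\simeq1$. By \eqref{eq:invariance} we have $\ev\Theta\simeq\Gamma_\ev\,\mathrm{pr}_1$, that is, $\ev\simeq\Gamma_\ev r$.

Now suppose that $f,f'\colon Z\to S_\ev$ satisfy $\Gamma_\ev f\simeq\Gamma_\ev f'$. Put $a=\widetilde\Gamma_\ev f$ and $a'=\widetilde\Gamma_\ev f'$. The shear maps $(e,e')\mapsto(e,ee')$ of $E\times E$ and $(e,x)\mapsto(e,e\cdot x)$ of $E\times X$ are homotopy equivalences, as one sees on homotopy groups. The first provides $h\colon Z\to E$ with $a'\simeq a\cdot h$. The second carries $(a,\ev h)$ to $(a,\ev a')$ and $(a,*)$ to $(a,\ev a)$. These images are homotopic, so $\ev h\simeq*$.

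Therefore $h$ lifts to $N$, and the lift has the form $\phi k'\cdot\psi k''$. Applying $\iota$ gives $h\simeq\iota\phi k'$. Thus $a'\simeq\Theta\circ(f,k')$, and $f'\simeq ra'\simeq f$.
\end{proof}

Corollary~\ref{cor:cyclic} follows, since a map lifts through $\ev_\Q$ exactly when it lifts through $\Gamma_\ev$.

\section{Gottlieb Groups and Fibrations over $K(\Q,2m)$}\label{sec:EM}

We deduce Theorem~\ref{thm:EM} from the following statement about minimal models.

\begin{theorem}\label{thm:terminal}
Let $B=(\land W,d)$ be a minimal Sullivan algebra of finite type. Let $c\in\land^{\ge2}W$ be a cocycle of degree $2m\ge4$, and set $A=(B\otimes\land v,\ dv=c)$. If $H^i(A)=0$ for all $i>n$, then $n\ge2m(1-1/p)$, where $p$ is the least prime dividing $m$.
\end{theorem}

In the language of \cite{LS}, this settles Conjecture~\ref{conj} for \emph{terminal} generators, those that appear in no differential. The proof sets $c=1$, and then shows that enough cohomology can be killed to make $c$ exact while $1$ remains non-zero. We therefore work with $\Z/2m$-graded DG algebras $R$ over $\Q$. The next two lemmas are elementary versions of the two cell attachments studied in \cite[\S\S2--3]{Ma}.

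Call $R$ \emph{local} if $H(R)$ is non-zero and finite-dimensional, and $H^\even(R)=\Q\oplus\mathfrak n$ with $\mathfrak n$ the nilradical. The ideal $\mathfrak n$ is graded, because $\mathfrak n\otimes\C$ is stable under the automorphism that multiplies degree $k$ by $e^{\pi i k/m}$.

\begin{lemma}\label{lem:even}
Let $R$ be local, and let $a$ be a homogeneous cocycle of even degree with $[a]^2=0$. Then $R'=(R\otimes\land u,\ du=a)$ is local.
\end{lemma}

\begin{proof}
The long exact sequence shows that $H(R')$ is finite-dimensional and contains the non-zero algebra $H(R)/([a])$. The formula $\partial(b_0+ub_1)=b_1$, for $b_0,b_1\in R$, defines an odd derivation of $R'$ that anticommutes with $d$. It induces a derivation of $H(R')$.

By the Jordan--Chevalley decomposition, any element of $H^\even(R')$ is the sum of a nilpotent element and an element $\sigma$ with $f(\sigma)=0$ for some separable $f\in\Q[t]$. It suffices to show that $\sigma$ is a scalar plus a nilpotent. Since $f'(\sigma)$ is invertible and $f'(\sigma)\,\partial\sigma=\partial f(\sigma)=0$, we have $\partial\sigma=0$.

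Represent $\sigma$ by $b_0+ub_1$. Then $b_1=d(e_0+ue_1)$ for some even $e_0$ and odd $e_1$ in $R$. This means that $de_1=0$ and $b_1=de_0+ae_1$. Choose an odd $s\in R$ with $ds=a^2$. Adding $d(ue_0)$ to our representative gives
$$(b_0+ae_0+se_1)+(ua-s)\,e_1.$$
The second summand is a product of two odd cocycles, so it is a cocycle of square zero. The first summand is therefore a cocycle of $R$, and its class is a scalar plus a nilpotent.
\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that $H^\even(R)=\Q$, and let $a$ be a homogeneous cocycle of odd degree that is not exact. Then $R'=(R\otimes\Q[u],\ du=a)$ has $H^\even(R')=\Q$.
\end{lemma}

\begin{proof}
Let $z=\sum_{i=0}^kb_iu^i$ be an even cocycle with $k\ge1$. Then $db_k=0$ and $db_{k-1}=-k\,b_ka$. The class $[b_k]$ is a scalar that annihilates $[a]\ne0$. Hence $b_k=de$ for some $e$, and $z-d(eu^k)$ has lower degree in $u$. By induction, every even class of $R'$ comes from $R$.

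It remains to see that $1$ is not exact in $R'$. The derivation $\partial/\partial u$ is a surjective chain map $R'\to R'$ with kernel $R$. So $H(R')=0$ would force $H(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
Assume that $n<2m(1-1/p)$. Since $p\le m$, we have $n<2m-2$. Consider the Gysin sequence
$$H^{i+2m-1}(A)\to H^i(B)\xrightarrow{\ c\ }H^{i+2m}(B)\to H^{i+2m}(A).$$
It shows that multiplication by $c$ is bijective for all $i\ge0$, and that $H^k(B)=0$ for $n<k<2m$.

\emph{Step 1.} Put $R_0=B/(c-1)$, graded by $\Z/2m$. Multiplication by $c-1$ is injective on $B$ and on $H(B)$, so $H(R_0)=H(B)/(c-1)$. Thus $H^k(R_0)\cong H^k(B)$ for $0\le k<2m$.

Let $b\in H(R_0)$ have even, non-zero degree. This degree generates a subgroup of $\Z/2m$ whose order $l>1$ divides $m$. Some positive power of $b$ therefore has degree $2m-2m/l$. As $l\ge p$, this number lies strictly between $n$ and $2m$, and the power vanishes. Since $H^0(R_0)=\Q$, the algebra $R_0$ is local.

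\emph{Step 2.} We construct local algebras $R_0\subseteq R_1\subseteq\cdots$ such that the nilradical $\mathfrak n_k$ of $H^\even(R_k)$ maps to zero in $H(R_{k+1})$. Start from $R_k$. As long as the image of $\mathfrak n_k$ in the cohomology of the current algebra is non-zero, it contains a non-zero homogeneous class of square zero: take the last non-zero power of a homogeneous element. Kill this class by Lemma~\ref{lem:even}. The dimension of the image drops, so after finitely many steps we reach $R_{k+1}$. The union $R=\bigcup_kR_k$ has $H^\even(R)=\Q$, in degree $0$.

\emph{Step 3.} Choose a basis $z_1,\dots,z_s$ of $W^{<2m}$ with $dz_i\in\land(z_1,\dots,z_{i-1})$. Since $c$ is decomposable, it lies in $\land(z_1,\dots,z_s)$. Form the acyclic closure $C_s$ of this algebra as follows. Let $C_0=\Q$. Given $C_{i-1}$ with $H(C_{i-1})=\Q$, choose $\xi_i\in C_{i-1}$ with $d\xi_i=dz_i$, and put
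$$C_i=C_{i-1}\otimes\land(z_i,\bar z_i),\qquad d\bar z_i=z_i-\xi_i.$$
Then $H(C_i)=\Q$. In particular, $c$ is exact in $C_s$.

We extend the natural map $\varphi\colon\land(z_1,\dots,z_s)\to R$ over $\bar z_1,\dots,\bar z_s$ in turn, enlarging $R$ but keeping $H^\even(R)=\Q$. At stage $i$, the cocycle $\varphi(z_i-\xi_i)$ has degree $|z_i|$, which is non-zero modulo $2m$. If it is exact, send $\bar z_i$ to a primitive. Otherwise its degree is odd, so we adjoin $u$ by Lemma~\ref{lem:odd} and send $\bar z_i$ to $u$.

In the end $\varphi(c)=1$ is exact in an algebra with $H^\even=\Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EM}]
The connecting homomorphism is injective. So $\pi_*(X_\Q)\to\pi_*(T)$ is onto, and $T\to K(\Q,2m)$ is zero on homotopy groups. It follows that $T$ is nilpotent and of finite rational type, and that the fundamental class of the base pulls back to the class of a decomposable cocycle $c$ in the minimal model $B$ of $T$. The fibre has Sullivan model $(B\otimes\land v,\ dv=c)$, and Theorem~\ref{thm:terminal} applies.
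\end{proof}

\begin{example}
Consider the map $K(\Q,2m/p)\to K(\Q,2m)$ given by the $p$th power of the fundamental class. Its fibre is the rationalization of the James construction $J_{p-1}(S^{2m/p})$, which has dimension $2m(1-1/p)$. So Theorem~\ref{thm:EM} is sharp for every $m$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases (1) and (2)]
If $q=1$, then $\pi_1(X_\Q)\ne0$, and so $n\ge1$. Otherwise write $q=2m-1$ with $m\ge2$. It suffices to show that $n\ge2m(1-1/p)$, since this is at least $m$.

(1) The map $\ev$ is the connecting map of the Borel fibration with fibre $X$ and base $BE$. The base is simply connected and the total space is nilpotent, so we may rationalize this fibration. Choose $\beta\in\pi_{2m}(BE_\Q)$ with non-zero image in $\pi_q(X_\Q)$. Since $BE_\Q$ is an $H$-space, $\beta$ is realized by a map $K(\Q,2m)\to BE_\Q$. Pull back along this map and apply Theorem~\ref{thm:EM}.

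(2) Let $(\land V,d)$ be a minimal model of $X$ with $d$ quadratic. A non-zero element of $G_q(X_\Q)$ is a linear form on $V^q$ that extends to a derivation $\theta$ of degree $-q$ with $[d,\theta]=0$ \cite[\S29]{FHT}. Write $V=W\oplus\Q v$, where $W$ is the kernel of the form and $\theta(v)=1$. The component of $\theta$ that lowers word length is $\partial/\partial v$. Because $d$ is homogeneous in word length, $[d,\partial/\partial v]=0$. Hence $dV\subseteq\land W$, and Theorem~\ref{thm:terminal} applies with $c=dv$.
\end{proof}

The proof of (2) works whenever $d$ is homogeneous of any one word length.

\section{Gottlieb Groups and Weights}\label{sec:weights}

In this section $X$ is a simply connected finite complex, and coefficients are complex. Let $(\LL,d)=(\LL(V),d)$ be its minimal Quillen model, so that $H=H_*(X;\C)=\C\oplus sV$. We use Tanr\'e's description of the Gottlieb groups (\cite[VII.4.(10)]{Ta}; see also \cite{LS2}). Under the isomorphism $\pi_q(X)\otimes\C\cong H_{q-1}(\LL)$, the space $G_q(X_\Q)\otimes\C$ consists of the classes of those cycles $x$ for which
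$$\ad x=[d,\theta]\qquad\text{for some derivation $\theta$ of $\LL$ of degree $q$.}$$
We call such an $x$ a \emph{Gottlieb cycle} if it is not a boundary. Since $q$ is odd \cite{FH}, $x$ has even degree and $\theta$ has odd degree.

By \emph{weights} we mean a decomposition $V=\bigoplus V(\nu)$ into graded subspaces, indexed by $\nu\in\N^e\setminus\{0\}$, whose additive extension to $\LL$ is preserved by $d$. We give $H_0$ weight $0$. The complex of derivations is then graded by weight. So if $G_q(X_\Q)\ne0$, we may choose $x$ and $\theta$ homogeneous, both of the same weight $\mu\neq0$.

\begin{theorem}\label{thm:trace}
Let $x$ be a Gottlieb cycle of weight $\mu$, and let $\lambda\colon\Z^e\to\C^\times$ be a character whose kernel is exactly $\Z\mu$. Then
$$\sum_{i,\nu}(-1)^i\dim H_i(\nu)\,\lambda(\nu)=0.$$
\end{theorem}

Let $U=T(V)$ be the enveloping algebra of $\LL$; each $U(\nu)$ is finite-dimensional. On any space with weights, let $g$ be the operator that multiplies weight $\nu$ by $\lambda(\nu)$. Let $J\subseteq U(\mu)$ be the span of the twisted commutators
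$$ab-(-1)^{|a||b|}\,b\,g(a),$$
where $a$ and $b$ are homogeneous and their weights add up to $\mu$. This is a subcomplex. The next lemma is a graded form of Klyachko's theorem on Lie elements in a tensor algebra \cite{Kl}.

\begin{lemma}\label{lem:split}
$U(\mu)=\LL(\mu)\oplus J$.
\end{lemma}

\begin{proof}
The formula $y*u=yu-(-1)^{|y||u|}u\,g(y)$ defines an action of the graded Lie algebra $\LL$ on $U$, and hence an action of $U$ on itself. Since $\LL$ generates $U$, the space $J$ is the weight $\mu$ part of $\LL*U$. Define $\Psi\colon U\to U$ by $\Psi(u)=u*1$. This map preserves weights and the Poincar\'e--Birkhoff--Witt filtration. On the associated graded algebra $\land\LL$ it is the algebra map that extends $1-g$.

Write $\nu<\mu$ if $\mu-\nu\in\N^e\setminus\{0\}$. If $0<\nu<\mu$, then $\lambda(\nu)\ne1$, so $1-g$ is invertible on $\LL(\nu)$. It follows that $\Psi$ is bijective on $U(\nu)$ for each $\nu<\mu$, and that it induces a bijection of $U(\mu)/\LL(\mu)$. Also $\Psi$ vanishes on $\LL(\mu)$. Hence $U(\mu)=\LL(\mu)\oplus\Psi(U(\mu))$.

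Finally, $\Psi(yu)=y*\Psi(u)$ for $y\in\LL$ and $u\in U$. When $yu$ has weight $\mu$, the weight of $u$ is less than $\mu$, and $\Psi$ is bijective in that weight. Therefore $\Psi(U(\mu))=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $F$ be the mapping cone of the inclusion of the augmentation ideal $U^+=V\otimes U$ in $U$. Thus $F=H\otimes U$ is a semifree resolution of $\C$ as a right $U$-module. Its differential is $1\otimes d+\rho$, where $\rho\in\End(H)\otimes U^+$ has degree $-1$ and weight $0$, and
\begin{equation}\label{eq:MC}
d\rho+\rho^2=0.
\end{equation}
Here and below, derivations of $U$ act on $\End(H)\otimes U$ through the second factor. Note that each component of $\rho$ in $\End(H)$ strictly lowers weight.

Let $\mathcal E=\End_U(F)=\End(H)\otimes U$, with differential $Df=df+[\rho,f]$. This complex is quasi-isomorphic, preserving weights, to $\Hom_U(F,\C)=\Hom(H,\C)$. The latter is zero in weight $\mu$, so $\mathcal E(\mu)$ is acyclic.

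Write $\str$ for the supertrace on $H$, and define
$$\Tr\colon\mathcal E(\mu)\to U(\mu)/J,\qquad \Tr(\phi\otimes a)=\str(g\phi)\,a.$$
Only those $\phi$ of degree $0$ and weight $0$ contribute, and $\Tr$ commutes with $d$. Let $f=\phi\otimes a$ have weight $0$, and let $f'=\phi'\otimes a'$ have weight $\mu$. If $a$ has weight $\nu$, then $\phi g=\lambda(\nu)\,g\phi$, and so
$$\str(g\phi'\phi)=(-1)^{|\phi||\phi'|}\lambda(\nu)\str(g\phi\phi').$$
Both sides vanish unless $\phi\phi'$ has degree $0$ and weight $0$. In that case
$$\Tr[f,f']=(-1)^{|\phi||a|}\str(g\phi\phi')\Big(aa'-(-1)^{|a||a'|}a'g(a)\Big),$$
which is zero modulo $J$. Hence $\Tr[\rho,-]=0$, and $\Tr$ is a chain map.

Extend $\theta$ to $U$ and apply it to \eqref{eq:MC}. Using $d\theta+\theta d=\ad x$, we find
$$d(\theta\rho)=[x,\rho]+(\theta\rho)\rho-\rho(\theta\rho),$$
where $x$ stands for $1\otimes x$. Thus $D(\theta\rho)=[x,\rho]=-Dx$. So $x+\theta\rho$ is a cycle of $\mathcal E(\mu)$, and therefore a boundary. The components of $\theta\rho$ in $\End(H)$ strictly lower weight, whence
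$$\Tr(x+\theta\rho)=\str(g)\,x.$$
By Lemma~\ref{lem:split}, the complex $U(\mu)/J$ is isomorphic to $\LL(\mu)$. So $\str(g)\,x$ is a boundary in $\LL$. Since $x$ is not a boundary, $\str(g)=0$.
\end{proof}

From now on $X$ is formal. We may then take $d$ to be the quadratic differential dual to the cup product, and homological degree in $H$ provides weights with $e=1$. A Gottlieb cycle for $G_q(X_\Q)$ of weight $\ell$ has a well-defined bracket length $j\ge1$, and
\begin{equation}\label{eq:length}
q=\ell-j+1,\qquad \ell\le jn.
\end{equation}
In particular, $j\le2$ gives $q\le2n-1$. Consequently,
\begin{equation}\label{eq:large}
q\ge2n\quad\text{implies}\quad j\ge3\ \text{ and }\ \ell>2n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cyclotomic}]
Choose a Gottlieb cycle of weight $\ell$; by \eqref{eq:length}, $\ell\ge q$. Apply Theorem~\ref{thm:trace} with $\lambda(\nu)=\zeta^\nu$, where $\zeta$ is any primitive $\ell$th root of unity. It gives $P_X(-\zeta)=0$.
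\end{proof}

To turn this into a bound we use the positivity of Betti numbers. The \emph{width} of a non-zero Laurent polynomial is the difference between its largest and smallest exponents. Estimates of the following kind are studied in \cite{Ste}.

\begin{lemma}\label{lem:width}
Let $f$ be a non-zero Laurent polynomial of width $s$ with non-negative coefficients.
\begin{enumerate}
\item[(a)] If $f(\zeta)=0$ for all primitive $k$th roots of unity $\zeta$, then $s\ge k/2$. If $k$ is odd, then $s\ge2k/3$.
\item[(b)] If $f(-\zeta)=0$ for all such $\zeta$, then $s\ge k/3$. If $k\not\equiv2\pmod4$, then $s\ge k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $f=\sum b_lt^l$, and note that $s>0$. Let $l_0$ be the average of the two extreme exponents, and put $\vartheta_l=2\pi(l-l_0)/k$. Then $\sum b_l\cos\vartheta_l=0$. This is impossible if $s<k/2$, since then $|\vartheta_l|<\pi/2$ whenever $b_l\neq0$.

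If $k$ is odd, $e^{4\pi i/k}$ is also primitive, so $\sum b_l\cos2\vartheta_l=0$. Subtracting gives
$$\sum b_l(1-\cos\vartheta_l)(1+2\cos\vartheta_l)=0.$$
If $s<2k/3$, every term is non-negative and the two extreme terms are positive, a contradiction.

(b) The numbers $-\zeta$ are the primitive $k'$th roots of unity. Here $k'=2k$ if $k$ is odd, $k'=k$ if $4\mid k$, and $k'$ is the odd number $k/2$ otherwise. Now apply (a).
\end{proof}

\begin{proposition}\label{prop:formal}
Let $X$ be formal, with $G_q(X_\Q)\ne0$ and $q\ge2n$. Then $q\le3n-3$, and $P_X$ is divisible by $\Phi_k$ for some odd $k$ with $n<k\le3n/2$.
\end{proposition}

\begin{proof}
With $\ell$ and $j$ as above, $P_X(-\zeta)=0$ for all primitive $\ell$th roots of unity $\zeta$. The width of $P_X$ is $n$, and $\ell>2n$ by \eqref{eq:large}. So Lemma~\ref{lem:width}(b) gives $\ell\equiv2\pmod4$ and $\ell\le3n$. We may take $k=\ell/2$. As $q$ is odd, \eqref{eq:length} shows that $j$ is even. Hence $j\ge4$ and $q\le\ell-3\le3n-3$.
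\end{proof}

A second grading on cohomology eliminates this exceptional case.

\begin{proposition}\label{prop:hodge}
Let $X$ be formal. Suppose that the algebra $H^*(X;\C)$ has a bigrading $H^i=\bigoplus_{a+b=i}H^{a,b}$, with $a,b\ge0$, whose dimensions satisfy $h^{a,b}=h^{b,a}$. Then $G_q(X_\Q)=0$ for $q\ge2n$.
\end{proposition}

\begin{proof}
The bigrading provides weights with $e=2$. Take a Gottlieb cycle of weight $\mu=k\mu'$, where $\mu'=(a',b')$ is a primitive vector. Its total weight is $\ell=k(a'+b')$. By \eqref{eq:large}, it suffices to show that $\ell\le2n$.

Complete $\mu'$ to a basis $\mu',\mu''$ of $\Z^2$. Let $\zeta$ be a primitive $k$th root of unity, and let $z\in\C^\times$ have infinite order. The character with $\lambda(\mu')=\zeta$ and $\lambda(\mu'')=z$ has kernel $\Z\mu$. The sum in Theorem~\ref{thm:trace} is a Laurent polynomial in $z$ with infinitely many zeros, so its coefficients vanish. That is,
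$$\sum_{l\in\Z}h^{\nu+l\mu'}\big((-1)^{a'+b'}\zeta\big)^l=0\qquad\text{for every }\nu\in\Z^2.$$
Let $\Sigma=\{\nu:h^\nu\ne0\}$. By Lemma~\ref{lem:width}, each line parallel to $\mu'$ that meets $\Sigma$ contains two points of $\Sigma$ whose difference is $s\mu'$, with $s\ge k/3$. If $a'+b'$ is even, we may take $s\ge k/2$.

If $\mu'=(1,1)$, then $n\ge2s\ge k$, and so $\ell=2k\le2n$.

Otherwise $(a',b')$ and $(b',a')$ are not parallel. By the symmetry of $\Sigma$, the statement about lines holds in both directions. So the convex hull of $\Sigma$ is a polygon with two edges parallel to each of these vectors. Along each of the four edges, the function $a+b$ changes by at least $k(a'+b')/3=\ell/3$. Its total variation around the boundary of the polygon is $2n$. Hence $4\ell/3\le2n$, and again $\ell\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, remaining cases]
Recall that $G^\ev_q\subseteq G_q(X_\Q)$. In case (3), apply Proposition~\ref{prop:hodge} with $H^{a,a}=H^{2a}$. In case (4), $X$ is formal \cite{DGMS}, and we apply it to the Hodge decomposition. The last assertion follows from Proposition~\ref{prop:formal}, since $2n-1\le3n-3$ for $n\ge2$.
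\end{proof}

\section{Conclusion: What Remains Open}\label{sec:problems}

We have not proved Conjecture~\ref{conj} for an arbitrary finite complex, nor any bound on $q$ in terms of $n$ in that generality. A Gottlieb element of degree $q$ always comes from a fibration over $S^{q+1}$. Section~\ref{sec:EM} requires this fibration to extend over $K(\Q,q+1)$, and the first obstruction is a Samelson square in $\pi_{2q}(\map(X,X;1))\otimes\Q$. Section~\ref{sec:weights} requires no extension, but it does require weights. Theorem~\ref{thm:EM} suggests a sharper form of the conjecture.

\begin{problem}
Does the conclusion of Theorem~\ref{thm:EM} hold for fibrations over $S^{2m}_\Q$?
\end{problem}

For formal spaces, only the case described in Proposition~\ref{prop:formal} is left.

\begin{problem}
Can a simply connected, formal finite complex have $G_q(X_\Q)\ne0$ with $2n<q\le3n-3$?
\end{problem}

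Finally, our bounds concern one sphere at a time. For elliptic spaces, the results of \cite{FrH} bound the whole product.

\begin{problem}
Is the sum of the dimensions of the spheres in $S_\ev$ always at most $2n-1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{FH}
Y.~F\'elix and S.~Halperin, \emph{Rational LS category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982), 1--38.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{FL}
Y.~F\'elix and G.~Lupton, \emph{Evaluation maps in rational homotopy}, Topology \textbf{46} (2007), 493--506. Statements are numbered as in arXiv:math/0509632.

\bibitem{FrH}
J.~Friedlander and S.~Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. \textbf{53} (1979), 117--133.

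\bibitem{HMR}
P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{Kl}
A.~A. Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem{LS2}
G.~Lupton and S.~B. Smith, \emph{Rationalized evaluation subgroups of a map II: Quillen models and adjoint maps}, arXiv:math/0401178.

\bibitem{LS}
G.~Lupton and S.~B. Smith, \emph{The structuring effect of a Gottlieb element on the Sullivan model of a space}, arXiv:2206.14622.

\bibitem{Ma}
A.~Mathew, \emph{Residue fields for a class of rational $E_\infty$-rings and applications}, arXiv:1406.4947.

\bibitem{St}
J.~Stallings, \emph{Centerless groups---an algebraic formulation of Gottlieb's theorem}, Topology \textbf{4} (1965), 129--134.

\bibitem{Ste}
J.~P. Steinberger, \emph{The lowest-degree polynomial with nonnegative coefficients divisible by the $n$-th cyclotomic polynomial}, Electron. J. Combin. \textbf{19} (2012), no.~4.

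\bibitem{Ta}
D.~Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Mathematics 1025, Springer, 1983.

\end{thebibliography}

\end{document}
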